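\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Hieronymi--Tychonievich criterion]{A short proof of the Hieronymi--Tychonievich criterion for expansions of the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Hieronymi and Tychonievich for an expansion of $(\R,<)$ to interpret the projective hierarchy. The Baire category theorem provides one decoding map that works for all sets at once. Each set is then coded by the limit of a single sequence of nested intervals.
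\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the following theorem of Hieronymi and Tychonievich \cite[Theorem A]{HT}.

\begin{thmA}
Let $U\subseteq\R$ be an open interval, let $D\subseteq\R_{\geq 0}$ be closed and discrete, and let $f:D\to\R$ and $g:\R^3\times D\to D$ be functions. Suppose that
\begin{itemize}
\item[(i)] $f(D)$ is dense in $U$,
\item[(ii)] whenever $a<b$ are in $U$ and $e\leq d$ are in $D$, the function $g(\,\cdot\,,a,b,d)$ has the constant value $e$ on some open subinterval of $(a,b)$.
\end{itemize}
Let $\mathcal R$ be an expansion of $(\R,<)$ in which $U,D,f,g$ are definable. Then, for all $n\in\N$, all subsets of $D^n$ and all open subsets of $U^n$ are definable in $\mathcal R$.
\end{thmA}

Theorem A generalizes a theorem of Hieronymi on expansions of the real field \cite[Theorem 1.1]{discrete}. Because it assumes no multiplication, it can be used to show that multiplication is definable. The next three results were obtained in this way in \cite{HT}, and we keep their original labels.

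\begin{thmB}
If $\alpha\in\R$ is neither rational nor quadratic, then multiplication on $\R$ is definable in $(\R,<,+,\N,x\mapsto\alpha x)$.
\end{thmB}

This structure defines $\N$, $\alpha\N$ and $\alpha^2\N$, so Theorem B is a consequence of the next statement.

\begin{thmC}
For $\Q$-linearly independent reals $\alpha,\beta,\gamma$, multiplication on $\R$ is definable in $(\R,<,+,\alpha\N,\beta\N,\gamma\N)$.
\end{thmC}

\begin{thmD}
Multiplication on $\R$ is definable in $(\R,<,+,\sin,\N)$.
\end{thmD}

Let us compare our proof of Theorem A with the earlier work. To define a set $A\subseteq D^n$, the argument in \cite{HT} builds three real numbers. The first determines a sequence of stages in $D$, the second marks the stages at which a tuple begins, and the third makes $g$ return the coordinates of the elements of $A$ at these stages. The three numbers have to be kept in step. They are constructed in a simultaneous recursion with four invariants, supported by three lemmas on finite approximations and their extensions.

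The new point here is that \emph{the parameter given to $g$ need not be constructed, and need not depend on $A$}. A generic parameter yields a definable map $h:D\to D^n$ that is surjective on each of countably many infinite sets named in advance. We name all the sets from which a next stage might have to be chosen. Coding $A$ then amounts to choosing, one after another, stages at which $h$ already has the required value. Finite approximations, markers and the simultaneous recursion all disappear, and no result of \cite{HT} is used.

Two devices are taken from \cite{HT}. One is to evaluate $g$ on the gaps of the finite sets $f(D_{\leq d})$. The other is to recover a sequence of stages from a real number as its best approximations from the left; these appear below as the values $\mu(t,x)$. Our nested intervals are those of Hieronymi and Walsberg \cite[Lemma 1.1]{HW}, who isolated the second device in order to define a sparse subset of $D$. For ordered fields, Fornasiero and Hieronymi \cite[Section 4]{FH} use both devices to approximate finite sets, with two parameters that are again chosen together. A version of Theorem A for orders of type $\omega$ is stated by Fornasiero, Hieronymi and Walsberg \cite[Proposition 3.8]{FHW}, who refer to \cite{HT} for the argument. We know of no earlier proof of Theorem A other than the one in \cite{HT}.

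Section 2 contains two definitions and the Baire category lemma. In Section 3 we prove Theorem A and then, for completeness, derive Theorems C and D. Section 4 comments on the hypotheses.

\subsection*{Notation}
Throughout, $\N=\{1,2,3,\dots\}$, intervals are non-empty, and definable means definable with parameters. A subset of $U^n$ is comeager if it contains a countable intersection of dense open subsets of $U^n$. By the Baire category theorem, countably many comeager sets have a common point.

\section{Definitions}

Let $\mathcal R,U,D,f,g$ be as in Theorem A, and put $P:=f(D)\cap U$. Each set $D_{\leq d}:=D\cap[0,d]$ is compact and discrete, hence finite. So $D$ and $P$ are countable, and every infinite subset of $D$ is unbounded.

\begin{defn}
For $a<b$ in $U$, the \textbf{first index} of the interval $(a,b)$ is
\[
\mu(a,b):=\min\{d\in D : a<f(d)<b\}.
\]
We also put
\[
S(a,b):=\{\mu(a,t) : t\in P,\ a<t<b\}.
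\]
\end{defn}

The minimum exists by (i). The set $S(a,b)$ is infinite, since $a<f(\mu(a,t))<t$ and $t$ can be taken arbitrarily close to $a$.

\begin{defn}
For $d\in D$, a \textbf{$d$-gap} is an open interval whose endpoints are consecutive elements of the finite set $f(D_{\leq d})\cap U$. For $y\in U$, let
\[
G(y,d):=\begin{cases}
g(y,a,b,d) & \text{if $y$ lies in the $d$-gap $(a,b)$,}\\
d & \text{if $y$ lies in no $d$-gap.}
\end{cases}
\]
For $c\in U^n$, define $h_c:D\to D^n$ by $h_c(d):=\big(G(c_1,d),\dots,G(c_n,d)\big)$.
\end{defn}

Distinct $d$-gaps are disjoint, so $G$ is well defined. The functions $\mu$ and $h_c$ are definable in $\mathcal R$.

\begin{lem}\label{generic}
If $S\subseteq D$ is infinite, then $\{c\in U^n : h_c(S)=D^n\}$ is comeager.
\end{lem}

\begin{proof}
As $D^n$ is countable, it suffices to fix $e\in D^n$ and show that each open box $I_1\times\dots\times I_n\subseteq U^n$ contains an open box all of whose points $c$ satisfy $e\in h_c(S)$.

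By (i), we can take $d\in S$ so large that, for each $i$, we have $d\geq e_i$ and $I_i$ contains two points of $f(D_{\leq d})$. Then $I_i$ contains a $d$-gap. By (ii), this gap contains an open interval $J_i$ on which $G(\,\cdot\,,d)=e_i$. Thus $h_c(d)=e$ for all $c\in J_1\times\dots\times J_n$.
\end{proof}

\section{Proofs}

\subsection*{Proof of Theorem A}
Fix $n\in\N$. By Lemma \ref{generic} and the Baire category theorem, there is $c\in U^n$ such that $h:=h_c$ satisfies
\begin{equation}\label{onto}
h\big(S(a,b)\big)=D^n\quad\text{for all $a<b$ in $P$.}
\end{equation}

Let $A\subseteq D^n$ be non-empty, and write $A=\{v_k : k\in\N\}$, allowing repetitions. Start with any $a_1<b_1$ in $P$. Given $a_k<b_k$ in $P$, use \eqref{onto} to choose $b_{k+1}\in P\cap(a_k,b_k)$ such that
\[
d_k:=\mu(a_k,b_{k+1})\quad\text{satisfies}\quad h(d_k)=v_k,
\]
and put $a_{k+1}:=f(d_k)$. Then $a_k<a_{k+1}<b_{k+1}<b_k$ and $a_{k+1}\in P$.

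Let $x:=\sup_k a_k$, so that $a_k<x<b_k$ for all $k$. If $a_k\leq t<a_{k+1}$, then
\[
f(d_k)=a_{k+1}\in(t,x)\subseteq(a_k,b_{k+1}).
\]
Since $d_k$ is the first index of the larger interval, it is also the first index of the smaller one. That is, $\mu(t,x)=d_k$. The union of the intervals $[a_k,a_{k+1})$ is $[a_1,x)$, and therefore
\begin{equation}\label{formula}
A=\big\{h(\mu(t,x)) : a_1\leq t<x\big\}.
\end{equation}
Hence every subset of $D^n$ is definable, for every $n$.

Finally, let $W\subseteq U^n$ be open. By (i), $W$ is the union of the boxes $\prod_{i=1}^n\big(f(p_i),f(q_i)\big)$ it contains, where $p,q\in D^n$. The pairs $(p,q)$ that give such boxes form a subset of $D^{2n}$, which is definable by the above. So $W$ is definable. \qed

\subsection*{Disjoint dense sequences}
Theorems C and D are both instances of the next lemma. The definition of $g$ by nearest points follows \cite{HT}.

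\begin{lem}\label{disjoint}
Let $F:\N^2\to\R$ be such that the sets $F(e,\N)$, for $e\in\N$, are pairwise disjoint and each is dense in $(0,1)$. Then $(\R,<,+,\N,F)$ defines all open subsets of $\R^n$, for all $n$. In particular, it defines multiplication, whose graph is closed.
\end{lem}

\begin{proof}
Take $D=\N$, $U=(0,1)$ and $f=F(1,\cdot\,)$. For $a<b$ in $U$, let $p_{a,b}(e)$ be the first term of the sequence $F(e,1),F(e,2),\dots$ that lies in $(a,b)$. Let $g(c,a,b,d)$ be the least $e\leq d$ that minimizes $|c-p_{a,b}(e)|$, and put $g=1$ for all other $a,b$. The map $p_{a,b}$ is injective. So for $e\leq d$ we have $g(c,a,b,d)=e$ for all $c$ near $p_{a,b}(e)$, and (ii) holds. By Theorem A, all subsets of all powers of $\N$ are definable.

The definable map $\N^3\to\R$ given by $(j,k,m)\mapsto j-k+f(m)$ has dense image. Hence an open subset of $\R^n$ is a union of boxes with endpoints in this image. These boxes are indexed by a subset of $\N^{6n}$, so their union is definable.
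\end{proof}

We use below the classical fact that $\theta\N$ is dense modulo $\rho$ whenever $\theta/\rho$ is irrational.

\subsection*{Proof of Theorem C}
We show that all open sets are definable. This property is unaffected by changing the signs of $\alpha,\beta,\gamma$, permuting them, or multiplying them by a common positive factor. So we may assume that $\gamma=1$ and $\alpha,\beta>1$.

For $m\in\N$, let $s(m)$ be the least element of $\alpha\N\cap[m,\infty)$. Since $\alpha>1$, we have $s(\N)=\alpha\N$. Let $F(e,m)\in[0,\beta)$ be the remainder of $e+s(m)$ modulo $\beta$. Then $F$ is definable. Each set $F(e,\N)$ is dense in $(0,\beta)$, because $\alpha/\beta$ is irrational. These sets are pairwise disjoint, because $1,\alpha,\beta$ are linearly independent over $\Q$. Now apply Lemma \ref{disjoint}. \qed

\subsection*{Proof of Theorem D}
Put $F(e,m):=\sin(2e)+2\sin(2m-1)$. As $\pi$ is irrational, $F(e,\N)$ is dense in $\big(\sin(2e)-2,\sin(2e)+2\big)$, which contains $(0,1)$. The number $z:=\exp(\sqrt{-1})$ is transcendental by the Lindemann--Weierstrass theorem \cite[Theorem 1.4]{baker}. Hence the numbers $\sin k=(z^k-z^{-k})/(2\sqrt{-1})$, for $k\in\N$, are linearly independent over $\Q$. So the sets $F(e,\N)$ are pairwise disjoint, and Lemma \ref{disjoint} applies. \qed

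\section{Two remarks about the hypotheses}

\subsection*{1}
We used that $D$ is a closed and discrete subset of $\R_{\geq0}$ only to know that its initial segments are finite. The proof is unchanged if $D$ is any definable set with a definable order of type $\omega$, provided that elements of $D$ are compared in this order throughout, including in (ii). Taking $D\subseteq\R$ and $f$ the inclusion gives \cite[Proposition 3.8]{FHW}. In either setting, $h$ and $a_1$ in \eqref{formula} can be fixed before $A$ is given. Thus all non-empty subsets of $D^n$ belong to one definable family with the single real parameter $x$.

\subsection*{2}
Condition (ii) enters only through Lemma \ref{generic}, but it cannot be omitted. The structure $(\R,<,+,\Z,\sqrt2\,\Z)$ satisfies (i) with $U=(0,1)$, $D=\sqrt2\,\N$ and $f$ the fractional part. Its theory is decidable by Hieronymi \cite[Theorem A]{two}. Suppose that some formula with parameters defined the subset $\{\sqrt2\,(k,l,kl) : k,l\in\N\}$ of $D^3$. The recursion equations for multiplication would single out the parameters for which it does so, and the theory of $(\N,+,\cdot)$ would be decidable. So the conclusion of Theorem A fails for this structure.

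\end{document}
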